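# The Chari–Fourier–Sagaki conjecture for Sp(2n), SO(2n+1) and G₂

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Let 𝔤 be a complex simple Lie algebra, and let $c(\lambda,\mu;\nu)$ be the multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$. Throughout, $(\lambda,\mu)$ and $(\tilde\lambda,\tilde\mu)$ are pairs of dominant weights with the same sum $\pi$. We put $\eta=\lambda-\mu$ and $\tilde\eta=\tilde\lambda-\tilde\mu$.

**Conjecture** (Chari–Fourier–Sagaki [CFS]). *If $|\langle\tilde\eta,\gamma^\vee\rangle|\le|\langle\eta,\gamma^\vee\rangle|$ for every root $\gamma$, then*
$$c(\lambda,\mu;\nu)\le c(\tilde\lambda,\tilde\mu;\nu)\quad\text{for all }\nu.\tag{1}$$

Equivalently, $V(\lambda)\otimes V(\mu)$ embeds in $V(\tilde\lambda)\otimes V(\tilde\mu)$.

### Previous results

- In type A this is the Lam–Postnikov–Pylyavskyy conjecture. Special cases, including Okounkov's log-concavity conjecture for Schur functions, were proved in [LPP]. Speyer [Sp] proved it in full in 2026.
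- It holds in every type when $\pi$ is a multiple of a minuscule weight [CFS].
- Barth and Kus [BaK] proved it for $C_2$. They also proved it for $G_2$ when each pair contains a multiple of the highest weight of the 7-dimensional module.
- Le and Nguyen [LN] proved the analogue for Newell–Littlewood numbers. This covers the classical groups in the stable range, where the rank is at least $\ell(\lambda)+\ell(\mu)$ for both pairs.

To my knowledge, no type other than $A_n$ and $C_2$ had been settled.

### New results

In types $B_n$ and $C_n$, write dominant weights as $\lambda_1\ge\dots\ge\lambda_n\ge0$. The entries are integers, except for the spin weights of $B_n$, whose entries lie in $\frac12+\mathbb Z$.

**Theorem A.** *Let 𝔤 be of type $B_n$ or $C_n$, and let $\lambda-\tilde\lambda\in\mathbb Z^n$. If*
$$|\tilde\eta_i|\le|\eta_i|\quad\text{and}\quad|\tilde\eta_i-\tilde\eta_j|\le|\eta_i-\eta_j|\qquad\text{for all }i,j,$$
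*then (1) holds.*

For $G_2$, let $\alpha$ be the short and $\beta$ the long simple root, and write $(a,b)=a\omega_\alpha+b\omega_\beta$. The positive coroots are the linear forms $a,\ b,\ a+b,\ a+2b,\ a+3b,\ 2a+3b$.

**Theorem B.** *Let 𝔤 be of type $G_2$. If $|f(\tilde\eta)|\le|f(\eta)|$ for the four forms $f=a,\ b,\ a+b,\ 2a+3b$, then (1) holds.*

Each theorem needs only some of the conjectured inequalities.

**Corollary 1.** *The conjecture holds for $C_n$ in every rank, for $G_2$, and for all representations of $SO(2n+1)$. In type $B_n$ it holds more generally unless one pair consists of two spin weights and the other of two integer weights.*

*Proof.* In type $B_n$, outside the excluded case, we can arrange $\lambda-\tilde\lambda\in\mathbb Z^n$ by exchanging $\tilde\lambda$ and $\tilde\mu$. Now apply the theorems. ∎

I do not settle that excluded case, nor types $D$, $E$ and $F_4$.

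The weaker hypothesis of Theorem A also gives a largest tensor product with prescribed sum of highest weights.

**Corollary 2.** *For $Sp(2n)$ or $SO(2n+1)$, let $\lambda^1+\dots+\lambda^k=\pi$. Then $\bigotimes_s V(\lambda^s)$ embeds in $\bigotimes_{s=0}^{k-1}V(\kappa^s)$, where $\kappa^s_i=\lfloor(\pi_i+s)/k\rfloor$.*

The case $k=2$ includes Okounkov's log-concavity inequality for these groups.

*Proof.* Theorem A lets us replace two factors $\lambda,\mu$ by $\lceil\frac{\lambda+\mu}2\rceil,\lfloor\frac{\lambda+\mu}2\rfloor$. Let $\phi(x)=\sum x_i^2+\sum_{i<j}(x_i-x_j)^2$. The replacement strictly lowers $\sum_s\phi(\lambda^s)$ unless $\pm(\lambda-\mu)\in\{0,1\}^n$. When every pair has this last property, the weights are the $\kappa^s$. ∎

### Method

Alverson, Donnelly, Lewis, McClard, Pervine, Proctor and Wildberger [A+] model rank two characters by distributive lattices. Their key idea is to concatenate fundamental posets so that each one-colour component of the lattice is a product of chains, from which the weights can be read off. They do not consider the conjecture above.

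We carry this structure over to tensor products. We count multiplicities by such lattices, and then remove the chains one at a time until $\eta$ appears only in conditions $|f(\eta)|\le\text{const}$.

For $G_2$ we interleave the chains of two lattices from [A+]. This was suggested by the shuffle tableaux of [NP]. For types B and C we obtain the lattices by folding Speyer's skeps. Freezing half of a skep is Speyer's idea, and removing chains replaces his use of the Ahlswede–Daykin inequality.

## 2. Removing chains

A *system* on a finite set $V$ consists of real numbers $c_v$ and $c_{vw}=c_{wv}$, together with cosets $\Gamma_v\in\mathbb R/\mathbb Z$ satisfying $\Gamma_v-\Gamma_w=\Gamma_w-\Gamma_v$. Its *solutions* are the $z\in\prod_v\Gamma_v$ with
$$|z_v|\le c_v,\qquad|z_v-z_w|\le c_{vw}\quad(v\ne w).$$
They form a distributive lattice under coordinatewise minimum and maximum.

**Lemma 3.** *Given a system on $V$ and a subset $V_0\subset V$, there is a finite list of systems on $V_0$, with the same cosets, such that the following holds. For every $z\in\prod_{v\in V_0}\Gamma_v$, the number of solutions on $V$ extending $z$ equals the number of listed systems that $z$ solves.*

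*Proof.* By induction we may assume $V=V_0\sqcup\{v\}$. Round each $c_{vw}$ down into the coset $\Gamma_v-\Gamma_w=\Gamma_w-\Gamma_v$. This does not change the solutions.

Let $h_0$ be the largest element of $\Gamma_v$ that is at most $c_v$, and $l_0$ the smallest that is at least $-c_v$. Suppose $z$ satisfies the inequalities not involving $v$. Then $z_v$ ranges over the chain from
$$l=\max\bigl(l_0,\ \max_w(z_w-c_{vw})\bigr)\quad\text{to}\quad h=\min\bigl(h_0,\ \min_w(z_w+c_{vw})\bigr).$$
All terms here lie in $\Gamma_v$. So the number of extensions is the number of integers $k$ with $0\le k\le h-l$.

Compare each upper bound with each lower bound. The condition $k\le h-l$ becomes
$$k\le h_0-l_0,\qquad k\le2c_{vw},$$
$$|z_w|\le c_v+c_{vw}-k,\qquad|z_w-z_{w'}|\le c_{vw}+c_{vw'}-k.$$
For the third inequality, note that $z_w-c_{vw}+k\in\Gamma_v$ is at most $h_0$ exactly when it is at most $c_v$, and similarly for $l_0$.

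The first line allows finitely many $k\ge0$, independently of $z$. For each of them, the second line and the inequalities not involving $v$ form a system on $V_0$. ∎

## 3. Types B and C

### 3.1. Hives and skeps

Let $\Delta=\{(i,j)\in\mathbb Z_{\ge0}^2:i+j\le m\}$. Call $(i,j)$ *even* if $i+j\equiv m\pmod 2$, and *odd* otherwise. Put
$$T=\{(i,j,t):(i,j)\in\Delta,\ |t|\le m-i-j,\ t\equiv m-i-j\ (\mathrm{mod}\ 2)\}.$$

The *octahedron recurrence* for a function $h$ on $T$ says that $h(i,j,t+1)+h(i,j,t-1)$ equals
$$\max\bigl(h(i-1,j,t)+h(i+1,j,t),\ h(i,j-1,t)+h(i,j+1,t)\bigr).$$
A term with a negative index is omitted. At $i=j=0$ the right side is $h(1,0,t)+h(0,1,t)$.

A *unit rhombus* consists of two adjacent coplanar equilateral triangles of side $\sqrt2$ with vertices in $T$. Its *rhombus inequality* says that the sum of $h$ on the long diagonal is at most the sum on the short diagonal. The bottom face $H_{ij}=h(i,j,i+j-m)$ is a *hive* if the rhombus inequalities in that face hold.

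For partitions $\lambda,\mu,\nu\in\mathbb Z^m$, let $\mathcal H(\lambda,\mu,\nu)$ be the set of integer solutions of the recurrence whose bottom face is a hive with $H_{m0}=0$ and
$$H_{m-k,0}-H_{m-k+1,0}=\lambda_k,\qquad H_{0k}-H_{0,k-1}=\mu_k,\qquad H_{m-k,k}-H_{m-k+1,k-1}=\nu_k.$$

Write $g_v=h(v,0)$ for even $v$. For odd $v$, write $P_v=h(v,-1)$ and $Q_v=h(v,1)$. The recurrence gives $P_v+Q_v=M_v$, where $M_v$ depends only on $g$. Any pair $(g,P)$ extends uniquely to a solution of the recurrence.

Let $G$ be the function on $\Delta$ given by $g$ and $P$. It is a *skep* if $G_{00}\ge G_{11}$ and
$$G_v+G_{v+2e+f}\le G_{v+e}+G_{v+e+f}\tag{2}$$
whenever $e,f$ are perpendicular unit lattice vectors and the four points lie in $\Delta$.

Let $p_0=(m,0),\dots,p_m=(0,0),\dots,p_{2m}=(0,m)$ be the path along the two legs of $\Delta$.

**Theorem** (Speyer [Sp, Theorem 3.15], building on [HK]). *For a solution of the recurrence, the following are equivalent: $H$ is a hive; $G$ is a skep; all rhombus inequalities hold. The boundary conditions on $H$ correspond to*
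$$g_{p_{2k}}=\sum_{i\le k}(\lambda_i+\mu_i),\qquad g_{m-k,k}=\sum_{i\le k}\nu_i,\qquad(P-Q)_{p_{2k-1}}=\lambda_k-\mu_k.\tag{3}$$

We need a symmetric form of (2). Suppose odd points $v,w\in\Delta$ are opposite corners of a unit square. The other corners $u,u'$ then lie in $\Delta$, and two of the rhombus inequalities read
$$P_v+Q_w\le g_u+g_{u'},\qquad Q_v+P_w\le g_u+g_{u'}.\tag{4}$$

Conversely, (4) implies (2). Reversing the parallelogram if necessary, assume that $v$ in (2) is odd, and put $w=v+e+f$. Then (2) follows from
$$P_v+Q_w\le g_{v+e}+g_{w-e}\quad\text{and}\quad P_w+Q_w\ge g_{w+e}+g_{w-e}.$$
If $m$ is odd, (4) also gives $G_{00}\ge G_{11}$, because $P_{00}+Q_{00}=g_{10}+g_{01}$. If $m$ is even, that inequality involves only $g$.

Finally, let $\ell_\pm=(m+j-i\pm t)/2$, which are integer-valued on $T$. Adding a multiple of $\ell_\pm$ to $h$ preserves the recurrence and all the inequalities. Adding $\ell_-$ adds $(1,\dots,1)$ to $\lambda$ and $\nu$, and adding $\ell_+$ does the same to $\mu$ and $\nu$. So everything above extends to weights with negative or half-integer entries. The integrality condition becomes that $h-\lambda_1\ell_--\mu_1\ell_+$ is integer-valued.

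### 3.2. Folding

Take $m=2n$ for $B_n$ and $m=2n+1$ for $C_n$. For a weight $\lambda$ of 𝔤, put
$$\hat\lambda=(\lambda_1,\dots,\lambda_n,[0],-\lambda_n,\dots,-\lambda_1),$$
with the middle $0$ present when $m$ is odd. We may assume $\lambda+\mu-\nu\in\mathbb Z^n$, since otherwise both sides of (1) vanish.

Let $\mathcal H=\mathcal H(\hat\lambda,\hat\mu,\hat\nu)$, and define
$$(\sigma h)(i,j,t)=h(j,i,-t).$$
This preserves the recurrence, the rhombus inequalities and (3). It preserves integrality because $\sigma\ell_\pm=m-\ell_\pm$. So $\sigma$ is an involution of $\mathcal H$.

**Proposition 4.** *The multiplicity $c(\lambda,\mu;\nu)$ for 𝔤 is the number of fixed points of $\sigma$ on $\mathcal H$.*

This is a hive form of the twining formula for tensor multiplicities; compare [HS].

*Proof.* We use three known facts about the $\mathfrak{gl}_m$-crystal $B(\hat\nu)$.

(i) Its elements are the Gelfand–Tsetlin patterns $(x_{k,l})_{1\le k\le l\le m}$ with top row $\hat\nu$. Row $l$ is the highest weight of the $\mathfrak{gl}_l$-component containing $x$. With absent entries read as $0$, the bracketing rule gives
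$$\varepsilon_l(x)=\max_{0\le j\le l}\Bigl(\sum_{k\le j+1}(x_{k,l+1}-x_{k,l})-\sum_{k\le j}(x_{k,l}-x_{k,l-1})\Bigr).\tag{5}$$

(ii) With the other rows fixed, row $l$ ranges over a product of chains. The Bender–Knuth involution $t_l$ reverses each chain. Applying $t_1$; then $t_2,t_1$; and so on up to $t_{m-1},\dots,t_1$ gives the Schützenberger involution $\xi$. It exchanges the crystal operators $e_l$ and $f_{m-l}$ [BeK, BZ].

(iii) Let $\tau$ be the bijection of $B(\hat\nu)$ with $\tau e_l=e_{m-l}\tau$. The number of $\tau$-fixed elements of weight $\hat\kappa$ is the multiplicity of the weight $\kappa$ in the 𝔤-module $V(\nu)$. This is the theorem of Naito and Sagaki [NS], since 𝔤 is the orbit Lie algebra of $\mathfrak{sl}_m$.

Attach to $h\in\mathcal H$ the array $x_{k,l}=H_{l-k,k}-H_{l-k+1,k-1}$. Two of the three families of hive inequalities say that $x$ is a Gelfand–Tsetlin pattern. The boundary conditions give it top row $\hat\nu$ and weight $\hat\mu-\hat\lambda$.

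The third family is $H_{ij}+H_{i+1,j+1}\le H_{i+1,j}+H_{i,j+1}$. With $l=i+j+1$, it says that the terms $j<l$ of (5) are at most
$$\hat\lambda_{m-l}-\hat\lambda_{m-l+1}=\hat\lambda_l-\hat\lambda_{l+1}.$$
The term $j=l$ obeys the same bound because $\hat\mu$ is dominant. Hence $h\mapsto x$ is a bijection from $\mathcal H$ to
$$\{x\in B(\hat\nu):\ \operatorname{wt}x=\hat\mu-\hat\lambda,\ \ \varepsilon_l(x)\le\hat\lambda_l-\hat\lambda_{l+1}\text{ for all }l\}.$$
This set indexes the components of highest weight $\hat\mu$ in $B(\hat\lambda)\otimes B(\hat\nu)$.

Next put $x^t_{k,l}=h(l-k,k,t)-h(l-k+1,k-1,t)$. Subtracting two adjacent instances of the recurrence gives
$$x^{t+1}_{k,l}+x^{t-1}_{k,l}=\min(x^t_{k,l+1},x^t_{k-1,l-1})+\max(x^t_{k+1,l+1},x^t_{k,l-1}),$$
with absent entries omitted. This is the involution $t_l$ (compare [HK]).

Passing from the bottom face of $T$ to the top face applies these involutions in the order given in (ii). So the top face has pattern $\xi x$. The pattern of $\sigma h$ is therefore $(\xi x)^\vee$, where $x^\vee_{k,l}=-x_{l+1-k,l}$.

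By (i), the map $x\mapsto x^\vee$ is crystal duality, so it exchanges $e_l$ and $f_l$. Thus $\sigma$ acts on patterns as $\tau$.

Now apply (iii) to the fixed points of $\tau\otimes\tau$ on $B(\hat\lambda)\otimes B(\hat\nu)$. Their character is $\chi_\lambda\chi_\nu$. They lie in the components whose highest element is fixed, and such a component of highest weight $\hat\mu$ contributes $\chi_\mu$. So $\sigma$ has $c(\lambda,\nu;\mu)$ fixed points. This equals $c(\lambda,\mu;\nu)$, because all finite-dimensional 𝔤-modules are self-dual. ∎

### 3.3. Proof of Theorem A

Fix $\pi$, $\nu$ and the class of $\lambda$ modulo $\mathbb Z^n$. Let $g$ be the layer $t=0$ of some $\sigma$-fixed element of $\mathcal H$. Then $g_{\bar v}=g_v$, where $\overline{(i,j)}=(j,i)$. We count the fixed elements with this layer, as a function of $\eta$.

For odd $v$, put $z_v=(P_v-Q_v)/2$, so that $P_v=M_v/2+z_v$. The conditions on $z$ are as follows.

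- Integrality says $z_v\in\Gamma_v$, for a coset depending only on $g$ and the class of $\lambda$. Since $2z_v\in\lambda_1-\mu_1+\mathbb Z$ for all $v$, we have $\Gamma_v-\Gamma_w=\Gamma_w-\Gamma_v$.
- The inequalities (4) say $|z_v-z_w|\le g_u+g_{u'}-(M_v+M_w)/2$.
- Invariance under $\sigma$ says $z_{\bar v}=-z_v$.
- Given invariance, (3) says $z_{p_{2k-1}}=\eta_k/2$ for $1\le k\le n$.

Keep only the variables indexed by $V=\{(i,j)\text{ odd}:i>j\}$. Consider an inequality joining $v\in V$ to some $w\notin V$. If $m$ is odd, then $w$ lies on the diagonal and $z_w=0$. If $m$ is even, then $w=\bar v$ and $z_w=-z_v$. In both cases the inequality is a bound on $|z_v|$. The conditions not involving $V$ either follow by symmetry or hold by our choice of $g$.

We therefore have a system on $V$ that does not depend on $\eta$. Bounds that are absent can be taken very large, since only finitely many dominant pairs, and hence finitely many hives, are involved.

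Apply Lemma 3 with $V_0=\{p_1,p_3,\dots,p_{2n-1}\}$. The number of fixed elements with layer $g$ is a finite sum of indicator functions of sets
$$\{\eta:\ |\eta_i|\le c_i,\ |\eta_i-\eta_j|\le c_{ij}\text{ for all }i,j\}.$$
Each such set that contains $\eta$ also contains $\tilde\eta$. Summing over $g$ and using Proposition 4 gives (1). ∎

## 4. Type G₂

The notation of this section is independent of Section 3. We write $z^+=\max(z,0)$. In coordinates, $\alpha=(2,-1)$ and $\beta=(-3,2)$.

### 4.1. The lattice

For $\lambda=(a,b)$, the poset $P^{\alpha\beta}_{G_2}(\lambda)$ of [A+] consists of six chains, coloured $(\gamma_1,\dots,\gamma_6)=(\alpha,\beta,\alpha,\beta,\alpha,\beta)$. Record an order ideal by the number $x_k$ of elements it omits from the $k$-th chain. The lattice $L(\lambda)$ of order ideals becomes the set of $x\in\mathbb Z^6$ with $l_k\le x_k\le h_k$, where:

| $k$ | $l_k$ | $h_k$ |
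|---|---|---|
| 1 | $(x_2-b)^+$ | $a$ |
| 2 | $\lceil\max(x_3/3,\ (x_3-b)/2)\rceil$ | $b+x_1$ |
| 3 | $\lceil\max(3x_4/2,\ 2x_4-b)\rceil$ | $\min(3x_2,\ b+2x_2)$ |
| 4 | $\lceil\max(2x_5/3,\ x_5-b)\rceil$ | $\lfloor\min(2x_3/3,\ (b+x_3)/2)\rfloor$ |
| 5 | $3x_6$ | $\lfloor\min(3x_4/2,\ b+x_4)\rfloor$ |
| 6 | $0$ | $\lfloor\min(x_5/3,\ b)\rfloor$ |

Each inequality between neighbouring coordinates appears twice in the table. With the coordinates of one colour fixed, the others range over the product of the chains $[l_k,h_k]$. The weight is $\operatorname{wt}x=\lambda-\sum x_k\gamma_k$, and $\sum_x e^{\operatorname{wt}x}=\chi_\lambda$ by [A+, Theorem 5.3].

The table gives $l_k+h_{k+2}=-\langle\gamma_{k+1},\gamma_k^\vee\rangle x_{k+1}$. Hence, if $x_j=0$ for all $j>k$, then $l_k=0$ and
$$\langle\operatorname{wt}x,\gamma_k^\vee\rangle=\sum_{j\le k,\ j\equiv k\ (2)}(l_j+h_j-2x_j).\tag{6}$$

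Let $F_k(\lambda)$ be the sum of $e^{\operatorname{wt}x}$ over these $x$. Let $D_\gamma f=(f-e^{-\gamma}s_\gamma f)/(1-e^{-\gamma})$ be the Demazure operator.

By (6), the slice $x_k=0$ of one product of chains contributes $Je^\kappa$, where $J$ is $s_{\gamma_k}$-invariant and $\langle\kappa,\gamma_k^\vee\rangle=h_k$. The operator $D_{\gamma_k}$ multiplies this by $1+e^{-\gamma_k}+\dots+e^{-h_k\gamma_k}$. Therefore
$$F_k=D_{\gamma_k}F_{k-1},\qquad F_0(\lambda)=e^\lambda.$$
With Demazure's character formula, this also confirms that $F_6=\chi_\lambda$.

Let $[\,\cdot\,]$ be the Weyl symmetrizer, the linear map with $[e^\kappa]=\chi_\kappa$ given by Weyl's formula. We use the standard identities
$$[\chi_\lambda f]=\chi_\lambda[f],\qquad[f\,D_\gamma f']=[f'D_\gamma f],\qquad\chi_{(a,-1)}=0.$$

An ideal with $x_6\ge1$ omits a whole fundamental poset. Accordingly, subtracting $(0,1,3,2,3,1)$ is a bijection from these elements to $L(\lambda-\omega_\beta)$. This gives
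$$\chi_\lambda=F_5(\lambda)+e^{-\omega_\beta}\chi_{\lambda-\omega_\beta}.$$
Also $F_5=D_\alpha D_\beta D_\alpha F_3$, because $D_\alpha F_3=F_3$. Multiplying by $e^\mu$ and symmetrizing, we obtain
$$\chi_\lambda\chi_\mu=[F_3(\lambda)F_3(\mu)]+\chi_{\lambda-\omega_\beta}\chi_{\mu-\omega_\beta}.\tag{7}$$

Write $\mu=(a',b')$ and put
$$A=\min(a,a'),\qquad B=\min(b,b'),$$
$$C=\min(a+b,\ a'+b'),\qquad E=\min(2a+3b,\ 2a'+3b').$$
The hypothesis of Theorem B says that none of $A,B,C,E$ decreases on passing to $(\tilde\lambda,\tilde\mu)$.

Fix a dominant $\nu$, and let $N(\lambda,\mu)$ be the coefficient of $\chi_\nu$ in $[F_3(\lambda)F_3(\mu)]$. By (7),
$$c(\lambda,\mu;\nu)=\sum_{i=0}^BN(\lambda-i\omega_\beta,\ \mu-i\omega_\beta).$$
These shifts preserve $\eta$. So it suffices to prove $0\le N(\lambda,\mu)\le N(\tilde\lambda,\tilde\mu)$ under the hypothesis of Theorem B.

### 4.2. Interleaving the chains

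The following cancellation is in the style of Stembridge [St].

**Lemma 5.** *Let $\gamma$ be a simple root. On an integer box $\prod_j[l_j,h_j]$ with at least two factors, let $\operatorname{wt}z=\kappa-(\sum z_j)\gamma$. Define the constant $M$ by*
$$\langle\operatorname{wt}z,\gamma^\vee\rangle=M+\sum_j(l_j+h_j-2z_j).$$
*If $M\ge-1$, then $\sum_z[e^{\operatorname{wt}z}]$ is unchanged on restricting to the points with*
$$z_1-u\ge l_1,\qquad z_2+u\le h_2,\qquad\text{where }u=(z_1+z_2-l_1-l_2-M)^+.$$

*Proof.* The points with $z_2>l_2+M$ form a sub-box. Its central reflection sends $\operatorname{wt}z+\rho$ to $s_\gamma(\operatorname{wt}z+\rho)$, so it contributes zero.

Now fix $z_2\le l_2+M$. The other coordinates form a box with constant $M'=M+l_2+h_2-2z_2\ge0$. In the same way we may discard the points with $z_1>l_1+M'$. The two remaining inequalities are the stated ones. ∎

The product $F_3(\lambda)F_3(\mu)$ is a sum over pairs $(x_1,x_2,x_3)$, $(y_1,y_2,y_3)$. We apply Lemma 5 three times, with $(z_1,z_2)=(x_k,y_k)$ for $k=3,2,1$. Put
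$$l(q)=\lceil\max(q/3,\ (q-b)/2)\rceil,$$
and define $l'(q)$ in the same way using $b'$.

**First step.** Fix $x_2,y_2$. By (6), $M=0$. The surviving points have $y_3=0$, and $q:=x_3\ge0$ satisfies $x_2\ge l(q)$ and $y_2\ge l'(q)$.

**Second step.** Fix $q,x_1,y_1$. The box is $[l(q),b+x_1]\times[l'(q),b'+y_1]$, and
$$M=q-l(q)-l'(q)\ge q-2\lceil q/2\rceil\ge-1.$$
Put $r=x_2+y_2$, $t=(r-q)^+$, $X=x_2$ and $Y=y_2+t$. Then $X+Y=r+t$, and the survivors are given by
$$X-t\ge l(q),\qquad Y-t\ge l'(q),\qquad X\le b+x_1,\qquad Y\le b'+y_1.$$

**Third step.** Fix $q,x_2,y_2$. The box is $[v,a]\times[v',a']$, where $v=(X-b)^+$ and $v'=(Y-b')^+$. Its constant is $M=3r-2q-v-v'$.

If $z\ge l(q)$, then $3z-q\ge(z-b)^+$, and likewise for $l'$ and $b'$. Hence
$$3r-2q=\bigl(3(X-t)-q\bigr)+\bigl(3(Y-t)-q\bigr)+3t\ge v+v',$$
so $M\ge0$. Put $s=x_1+y_1$ and $u=(s-3r+2q)^+$. The survivors are given by
$$\max(v+u,\ s+u-a')\le x_1\le\min(a,\ s-v').\tag{8}$$

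Write $\pi=(\pi_1,\pi_2)$. Every surviving weight $\pi-(q+s)\alpha-r\beta$ is dominant, because $s+u\le\pi_1$ and $r+t\le\pi_2+s$. So $N(\lambda,\mu)$ is the number of survivors of weight $\nu$. In particular it is nonnegative.

### 4.3. Removing two chains

Write $\nu=\pi-d\alpha-r\beta$, so that
$$\nu_1=\pi_1-2d+3r\ge0,\qquad\nu_2=\pi_2+d-2r\ge0.$$
From now on $d$ and $r$ are fixed, while $s=d-q$ and $t=(r-q)^+$ depend only on $q$.

The chain (8) has as many elements as there are integers $K$ with
$$u\le K\le\min(a-v,\ a'-v',\ s-v-v',\ \pi_1-s).$$
Expand the positive parts in $u$, $v$ and $v'$. The conditions on $(q,K)$ alone are
$$q\ge0,\qquad(q+d-3r)^+\le K\le\min(A,\ s,\ \pi_1-s),\qquad r+t\le\pi_2+s-K.\tag{9}$$
The remaining conditions are $X+Y=r+t$, $X\le U_i$ and $Y\le U_i'$ for $1\le i\le4$. Here
$$U_1=r-\lceil q/3\rceil,\qquad U_2=r+\lfloor(b'-q)/2\rfloor,$$
$$U_3=a+b-K,\qquad U_4=b+s-K,$$
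and $U_i'$ is obtained by exchanging $\lambda$ and $\mu$.

Put $W_{ik}=\min(U_i+U_k',\ U_k+U_i')$. Counting the values of $X$ as in Lemma 3, we find that $N(\lambda,\mu)$ is the number of integer triples $(q,K,j)$ satisfying (9) and
$$j\ge0,\qquad j+r+t\le W_{ik}\quad\text{for all }i,k.$$

The off-diagonal bounds are
$$\begin{aligned}
W_{12}&=U_1+r+\lfloor(B-q)/2\rfloor,&W_{23}&=r-K+\lfloor(E-q)/2\rfloor,\\
W_{13}&=U_1+C-K,&W_{24}&=r+s-K+\lfloor(3B-q)/2\rfloor,\\
W_{14}&=U_1+B+s-K,&W_{34}&=A+\pi_2+s-2K.
\end{aligned}$$
These bounds and (9) only become weaker when $A,B,C,E$ increase. The bounds $W_{11},W_{33},W_{44}$ depend on $(\lambda,\mu)$ only through $\pi$. The last bound is
$$W_{22}=2r+\lfloor(b-q)/2\rfloor+\lfloor(b'-q)/2\rfloor.$$
It is the same for both pairs if $\pi_2$ is odd, or if $B\equiv\tilde B\pmod2$. In those cases the proof is complete.

### 4.4. The change of parity

Assume now that $\pi_2=2p$ and $B\not\equiv\tilde B$. All congruences below are modulo 2. Since $E\equiv B$ and $\tilde E\equiv\tilde B$, we have
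$$\tilde B\ge B+1,\qquad\tilde E\ge E+1.\tag{10}$$

Here $W_{22}=2r+p-q$ if $q\equiv B$, and it is one less otherwise. Call a triple *critical* if $j+r+t=2r+p-q$. Every noncritical triple for $(\lambda,\mu)$ is a noncritical triple for $(\tilde\lambda,\tilde\mu)$. So it remains to compare the numbers of critical triples.

A pair $(q,K)$ carries a critical triple exactly when $q\equiv B$, (9) holds, $q\le r+p$, and $U_2\le U_i$, $U_2'\le U_i'$ for all $i$. We claim that this is equivalent to
$$q\equiv B,\qquad0\le K\le\min(A,\nu_2),\qquad\max\bigl(L_0(K),L(K)\bigr)\le q\le R(K),\tag{11}$$
where
$$\begin{aligned}
L_0(K)&=K+d-\pi_1,\\
L(K)&=\max(6p-3B,\ 2K+2r+2p-E),\\
R(K)&=\min(K+3r-d,\ d+2p-r-K).
\end{aligned}$$

The two terms of $L$ are the conditions for $i=1$ and $i=3$, and the other bounds in (11) come from (9). The conditions we omitted follow from (11):

- Adding the two upper bounds on $q$ gives $q\le r+p$.
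- We have $q\ge6p-3B\ge3p\ge0$. Hence $r\ge2p$, and the second term of $R$ gives $K\le s$.
- Since $q\ge6p-3B\ge3b'$, we have $U_2\le r-b'$. The second term of $R$ gives $r-b'\le U_4$. In the same way $U_2'\le U_4'$.

This proves the claim.

For fixed $K$, call the set of $q$ satisfying (11) the *old row* $K$. Call the corresponding set for $(\tilde\lambda,\tilde\mu)$ the *new row* $K$. Old and new rows have opposite parities and the same $L_0$ and $R$. By (10), $\tilde L\le L-1$.

If the old row does not contain $L_0(K)$, then $q\mapsto q-1$ injects it into the new row. If it does not contain $R(K)$, then $q\mapsto q+1$ does. Call $K$ *bad* if the old row contains both. A bad row loses at most one element.

We show that if $K$ is bad, then row $K+1$ gains at least one element. This will finish the proof.

Put $\delta=p-B$ and $\theta=\pi_1+3p-E$. Then $2\delta=|b-b'|$ and $2\theta=|2(a-a')+3(b-b')|$, so
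$$2A=\pi_1-|a-a'|\ge\pi_1-\theta-3\delta.$$
Also $\theta\ge1$, because $E<\tilde E\le\pi_1+3p$.

For bad $K$, the inequality $L_0(K)\ge L(K)$ reads
$$K\le\nu_2-p-\theta,\qquad K\ge\pi_1-d+3p+3\delta.\tag{12}$$
Subtracting the second inequality from three times the first gives
$$2K\le\pi_1-2\nu_1-3\theta-3\delta\le2A-2\theta.$$
Together with the first inequality of (12), this shows $K+1\le\min(A,\nu_2)$.

Next we check $L_0(K+1)\le R(K+1)$. For the first term of $R$, this is $\nu_1\ge0$. For the second it is $2(K+1)\le\pi_1+2p-r$, which holds because (12) gives
$$2(K+1)\le2(\nu_2-p)=\pi_1+2p-r-\nu_1.$$
Finally,
$$L_0(K+1)=L_0(K)+1\ge L(K)+1\ge L(K+1)-1\ge\tilde L(K+1).$$

So the new row $K+1$ consists of all $q\equiv\tilde B$ in the nonempty interval $[L_0(K+1),R(K+1)]$. Both endpoints are congruent to $\tilde B$, because $K$ is bad and $L_0$ and $R$ both change parity when $K$ increases by one. The old row $K+1$ lies in the same interval and has the other parity, so it is strictly smaller.

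Hence $N(\lambda,\mu)\le N(\tilde\lambda,\tilde\mu)$, and Theorem B is proved. ∎
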